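\documentclass[a4paper,11pt]{amsart}

\usepackage{enumerate, mathrsfs}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{minthm}{Theorem 3.1}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\Levi}{\mathscr{L}}
\newcommand{\Hol}{\mathscr{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hess}{Hess}

\title[A minimum principle for pseudoconvex homogeneous manifolds]
{A minimum principle for pseudoconvex complex homogeneous manifolds}
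\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gilligan, Miebach and Oeljeklaus on the
holomorphic reduction of a pseudoconvex homogeneous manifold $G/H$ of a reductive
or solvable complex Lie group. A single gradient flow produces the reduction
together with a strictly plurisubharmonic exhaustion of its base. This argument
uses no structure theory and applies to every connected complex Lie group. The
descriptions of the fiber in the reductive K\"ahler case and in the solvable case
are then derived directly.
\end{abstract}

\maketitle

\section{Introduction}

Consider a homogeneous manifold $X=G/H$, with $G$ a connected complex Lie group
and $H$ a closed complex subgroup. Identifying the points that holomorphic
functions cannot separate gives the \emph{holomorphic reduction} $G/H\to G/J$,
where
\begin{equation*}
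J=\bigl\{g\in G;\ f(gH)=f(eH)\text{ for all }f\in\Hol(X)\bigr\}.
\end{equation*}
Its base may fail to be Stein, and its fiber may carry non-constant holomorphic
functions. Neither happens if $X$ is \emph{pseudoconvex}, that is, if $X$ has a
continuous plurisubharmonic exhaustion function.

Recall that a \emph{Cousin group} is a connected complex Lie group on which every
holomorphic function is constant. A \emph{Cousin group tower} is either a Cousin
group or, recursively, a holomorphic fiber bundle over a Cousin group tower whose
fiber is a Cousin group. A point counts as a Cousin group. For reductive $G$ we
write $\ol{H}$ for the Zariski closure of $H$.

\begin{mainthm}
Let $G/H\to G/J$ be the holomorphic reduction of a pseudoconvex homogeneous
manifold $X=G/H$. Then $G/J$ is Stein and $\Hol(J/H)=\C$. Moreover:
\begin{enumerate}[(1)]
\item If $G$ is reductive and $X$ is K\"ahler, then $\ol{H}/H$ is a Cousin group,
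$J/\ol{H}$ is a homogeneous rational manifold, and
$J/H\simeq(\ol{H}/H)\times(J/\ol{H})$.
\item If $G$ is solvable, then $J/H$ is a Cousin group tower.
\end{enumerate}
\end{mainthm}

For reductive and for solvable $G$ this is the Main Theorem of Gilligan, Miebach
and Oeljeklaus~\cite{GMO13}. They start from Hirschowitz' solution of the Levi
problem~\cite{Hir75} and push the exhaustion down a chain of fibrations, using
different arguments for the two classes of groups. Along the way they need an
analysis of projective orbits, results on invariant plurisubharmonic functions on
semisimple groups, the Steinness of holomorphically separable
solvmanifolds~\cite{HO86}, and the classification of reductive K\"ahler
homogeneous manifolds~\cite{GMO11}. The extension of the first assertion to
arbitrary $G$ is due to Gilligan~\cite{Gil17}, who recently replaced his original
argument by a new one~\cite{Gil26}. It distinguishes solvable, semisimple and
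mixed groups, and uses Hirschowitz' theorem, normalizer fibrations, the Zassenhaus
lemma and the theory of lattices in solvable groups.

The proof given here needs none of these results. It obtains the first assertion
in one step from the following minimum principle. We write $\hull{L}$ for the
smallest closed complex subgroup of $G$ containing a subset $L$.

\begin{minthm}
Let $L$ be a closed real subgroup of $G$, and let $\varphi$ be a smooth right
$L$-invariant plurisubharmonic function on $G$ which induces an exhaustion of
$G/L$. Assume that the Levi form of $\varphi$ has kernel $\lie{l}\cap i\lie{l}$
at every point. Then $\hull{L}$ has Lie algebra $\lie{l}+i\lie{l}$, and the
minimum of $\varphi$ over the cosets of $\hull{L}$ is a smooth strictly
plurisubharmonic exhaustion of $G/\hull{L}$.
\end{minthm}

Minimum principles of this type go back to Kiselman~\cite{Kis78} and
Loeb~\cite{Loe85}. The closest version is Heinzner's~\cite[\S2]{Hei98}, where
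non-degeneracy of the critical points and Morse theory are used on the fibers of
a quotient that is assumed to exist. Convexity has also been used to show that
orbits are closed, for reductive groups in~\cite{AL93} and for abelian normal
subgroups of solvable groups in~\cite[\S2]{Gil26}. What we add is the observation
that the gradient flow can be run on a foliation whose leaves are not yet known
to be closed, and that it then constructs the quotient. This is what removes the
need for intermediate fibrations.

Apart from textbook facts on Lie groups and algebraic groups, the proof of the
Main Theorem quotes two results. The first is Grauert's theorem~\cite{Gra58} that
a complex manifold with a smooth strictly plurisubharmonic exhaustion is Stein.
The second, needed only for~(1), is the theorem of Matsushima and Onishchik, which
is recalled in Section~5.

In Section~2 we construct a pair $(L,\varphi)$ for each pseudoconvex $X$.
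Theorem~\ref{Thm:min} is proved in Section~3 and applied to the holomorphic
reduction in Section~4. Sections~5 and~6 contain the proofs of~(1) and~(2).
Section~5 also contains an example showing that an intermediate statement
of~\cite{GMO13} on semisimple groups does not hold as stated.

Lie algebras are denoted by gothic letters, identity components by a
superscript~$0$, and topological closures by $\cl$. Functions on a coset space of
$G$ are regarded as right invariant functions on $G$. We identify $T_gG$ with
$\lie{g}$ by left translation, so that the Levi form of a smooth function $u$ on
$G$ is
\begin{equation*}
\Levi_gu(\xi)=\frac{\partial^2}{\partial z\,\partial\bar z}\Big|_{z=0}
u(g\exp z\xi),\qquad\xi\in\lie{g}.
\end{equation*}

\section{An exhaustion with constant Levi kernel}

The group $M$ below plays the role of the group $\widehat{H}$
of~\cite[\S3]{GMO13}, which has its origin in~\cite{Hir75} and~\cite{KLY11}.
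Since $G$ acts globally on $X$, it can be defined directly.

\begin{prop}\label{Prop:kernel}
Let $X=G/H$ be pseudoconvex. There are a connected complex Lie subgroup
$M\supset H^0$ normalized by $H$ and a smooth plurisubharmonic function $\varphi$
on $G$ such that, with $L:=\cl(MH)$,
\begin{enumerate}[(1)]
\item $L/H$ is compact and $\lie{l}\cap i\lie{l}=\lie{m}$,
\item $\varphi$ is right $L$-invariant and induces an exhaustion of $G/L$, and
\item $\ker\Levi_g\varphi=\lie{m}$ for all $g\in G$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\mathscr{P}$ of smooth plurisubharmonic functions on $X$ is stable under
sums, left translations and $u\mapsto e^u$. It contains an exhaustion. Indeed,
let $\rho$ be a continuous plurisubharmonic exhaustion, let $da$ be a right Haar
measure on $G$, and let $\theta\geq0$ be a smooth function with compact support
and integral~$1$. Then
\begin{equation*}
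gH\mapsto\int_G\theta(a)\rho(agH)\,da=\int_G\theta(ag^{-1})\rho(aH)\,da
\end{equation*}
belongs to $\mathscr{P}$, and its sublevel set at height $c$ lies in the compact
set $(\operatorname{supp}\theta)^{-1}\cdot\{\rho\leq c\}$.

Consider the closed real subgroup
\begin{equation*}
B:=\bigl\{b\in G;\ u(gb)=u(g)\text{ for all $u\in\mathscr{P}$ and $g\in G$}\bigr\}.
\end{equation*}
It contains $H$, and $B/H$ is compact because an exhaustion is constant on it.
The space $\lie{m}:=\lie{b}\cap i\lie{b}$ is an $\Ad(B)$-stable complex
subalgebra containing $\lie{h}$. Let $M$ be the corresponding connected subgroup.
Then $M\subset L\subset B$, which gives~(1).

Clearly $\lie{m}\subset\ker\Levi_gu$ for all $u\in\mathscr{P}$ and $g\in G$.
Conversely, suppose that $\Levi_eu(\xi)=0$ for all $u\in\mathscr{P}$. Applying
this to the left translates of $e^u$ we get
\begin{equation*}
\Levi_gu(\xi)+\Bigl|\frac{\partial}{\partial z}\Big|_{z=0}u(g\exp z\xi)\Bigr|^2=0
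\qquad\text{for all $u\in\mathscr{P}$ and $g\in G$}.
\end{equation*}
Both terms are non-negative, so both vanish. Hence $u(g\exp z\xi)$ is independent
of $z$, that is, $\xi\in\lie{m}$.

We can therefore choose finitely many $u_j\in\mathscr{P}$, one of them an
exhaustion, with $\bigcap_j\ker\Levi_eu_j=\lie{m}$. The function
$u:=\sum_je^{u_j}\in\mathscr{P}$ is a positive exhaustion, and $\Levi_gu$ is
positive definite on $\lie{g}/\lie{m}$ for $g=e$, hence for all $g$ in a
neighborhood $U$ of $e$. Write $G=\bigcup_{k\geq1}g_k^{-1}U$ and put
$\varphi(g):=\sum_k\varepsilon_ku(g_kg)$, with $\varepsilon_k>0$ so small that
the series converges with all derivatives on compact sets. Then
$\varphi\in\mathscr{P}$ is an exhaustion of $X$ satisfying~(3). Since it is right
$B$-invariant, it also satisfies~(2).
\end{proof}

\section{The minimum principle}

Neither $L$ nor $\hull{L}$ is assumed to be connected in this section.

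\begin{thm}\label{Thm:min}
Let $L$ be a closed real subgroup of $G$, and let $\varphi$ be a smooth right
$L$-invariant plurisubharmonic function on $G$ which induces an exhaustion of
$G/L$. Assume that $\ker\Levi_g\varphi=\lie{l}\cap i\lie{l}$ for all $g\in G$.
Then $I:=\hull{L}$ has Lie algebra $\lie{l}+i\lie{l}$, and
\begin{equation*}
\psi(gI):=\min_{a\in I}\varphi(ga)
\end{equation*}
is a smooth strictly plurisubharmonic exhaustion of $G/I$.
\end{thm}

\begin{proof}
Let $E$ be the connected Lie subgroup with Lie algebra
$\lie{e}:=\lie{l}+i\lie{l}$. It is normalized by $L$, so $EL$ is a group. The
subspace $\lie{e}/\lie{l}$ defines a $G$-invariant foliation of $Y:=G/L$ whose
leaves are the sets $gEL/L$.

\smallskip
\emph{Step 1. Every critical point of $\varphi$ on a leaf is a non-degenerate
local minimum on that leaf.} A non-zero vector tangent to the leaf at $gL$ is the
velocity of a curve $t\mapsto g\exp(it\xi)L$ with $\xi\in\lie{l}$ and
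$\xi\notin i\lie{l}$. By right $L$-invariance, $\varphi(g\exp z\xi)$ depends only
on $\operatorname{Im}z$. Therefore
\begin{equation*}
\frac{d^2}{dt^2}\Big|_{t=0}\varphi(g\exp it\xi)=4\Levi_g\varphi(\xi)>0.
\end{equation*}
At a critical point the left hand side is the value of the Hessian on the given
vector.

\smallskip
\emph{Step 2. The leaves are the fibers of a smooth map.} Fix a Riemannian metric
on $Y$, and let $V$ be the smooth vector field which on each leaf is minus the
gradient of the restriction of $\varphi$. Then $V\varphi=-|V|^2$. Since $\varphi$
is an exhaustion, the flow $\Phi_t$ of $V$ exists for all $t\geq0$, and each
forward trajectory stays in a compact subset of $Y$. Along it
$\int_0^\infty|V|^2\,dt<\infty$, so it accumulates at a zero of $V$.

Let $y_0$ be any zero of $V$. Take a foliation chart centered at $y_0$ and in it
a product $A\times D$ of an open ball $A$ and a closed ball $D$, the plaques
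being the sets $\{a\}\times D$. By Step~1 and the implicit function theorem we
may choose first $D$ and then $A$ so small that the following holds for some
constant $c$ and all $a\in A$. The function $\varphi(a,\cdot)$ is strictly convex
on $D$, it has a critical point $\sigma(a)$ depending smoothly on $a$, and
\begin{equation*}
\varphi\bigl(a,\sigma(a)\bigr)<c<\min_{\partial D}\varphi(a,\cdot).
\end{equation*}
Then $U:=(A\times D)\cap\{\varphi<c\}$ is an open neighborhood of $y_0$. A
trajectory through $(a,b)\in U$ cannot leave the plaque $\{a\}\times D$, so it
accumulates at $(a,\sigma(a))$, the only zero of $V$ there. It even converges to
this point, because $\varphi$ decreases along the trajectory and the point is the
unique minimum of $\varphi$ on the plaque.

Every trajectory enters one of these sets $U$. Hence
$r(y):=\lim_{t\to\infty}\Phi_t(y)$ exists for all $y\in Y$ and lies on the leaf
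of $y$. If $\Phi_t(y)\in U$, then near $y$ the map $r$ is $\Phi_t$ followed by
$(a,b)\mapsto(a,\sigma(a))$. So $r$ is smooth and locally constant along the
leaves. As the leaves are connected, $r$ maps each leaf to one of its own points.
Thus the leaves are exactly the non-empty fibers of $r$.

In particular $EL$ is closed in $G$. It is a countable union of cosets of $E$,
since $L^0\subset E$, and so its Lie algebra is $\lie{e}$. It follows that
$EL=I$. The map $r$ descends to a smooth section $s\colon G/I\to G/L$ of the
natural projection, and $\varphi(r(y))\leq\varphi(y)$ for all $y$. Therefore the
minimum defining $\psi$ is attained, and $\psi=\varphi\circ s$ is smooth. It is
an exhaustion because $\{\psi\leq c\}$ is the image of $\{\varphi\leq c\}\subset Y$.

\smallskip
\emph{Step 3. The function $\psi$ is strictly plurisubharmonic.} Let
$\pi\colon G\to G/I$ be the projection and let $Z\subset G$ be the preimage of
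$s(G/I)\subset G/L$. This is a right $L$-invariant real submanifold, and $\pi$
maps it submersively onto $G/I$. Fix $g\in Z$ and put $T:=T_gZ\subset\lie{g}$.
Then $\lie{l}\subset T$ and $T+\lie{e}=\lie{g}$, hence $T+i\lie{l}=\lie{g}$.

Represent a given non-zero vector $v\in T_{gI}(G/I)=\lie{g}/\lie{e}$ by some
$\eta\in T$, and write $i\eta=\tau+i\lambda$ with $\tau\in T$ and
$\lambda\in\lie{l}$. Then $\zeta:=\eta-\lambda$ also represents $v$, and both
$\zeta$ and $i\zeta=\tau$ belong to $T$. The function $w:=\varphi-\psi\circ\pi$
is non-negative and vanishes on $Z$. So $g$ is a critical point of $w$, and the
real Hessian of $w$ at $g$ vanishes on $T$. Consequently
\begin{equation*}
4\Levi_gw(\zeta)=\Hess_gw(\zeta,\zeta)+\Hess_gw(i\zeta,i\zeta)=0.
\end{equation*}
The Levi form of $\psi$ on $v$ is thus equal to $\Levi_g\varphi(\zeta)$, which is
positive because $\zeta\notin\lie{e}$.
\end{proof}

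\section{The holomorphic reduction}

The fiber is controlled by Liouville's theorem. We abbreviate $\hull{A\cup H}$ to
$\hull{A,H}$.

\begin{lem}\label{Lem:Liouville}
Let $A$ be a connected complex Lie subgroup of $G$ such that $AH/H$ is relatively
compact in $G/H$, and let $I:=\hull{A,H}$. Then $\Hol(I/H)=\C$. In particular,
$I/H$ is connected.
\end{lem}

\begin{proof}
Let $f\in\Hol(I/H)$. For $g\in I$ and $\xi\in\lie{a}$ the entire function
$z\mapsto f(g\exp z\xi)$ is bounded, hence constant. The elements $b\in I$ with
$f(gb)=f(g)$ for all $g\in I$ therefore form a closed complex subgroup containing
$A$ and $H$. This subgroup must be $I$, so $f$ is constant.
\end{proof}

\begin{thm}\label{Thm:reduction}
Let $X=G/H$ be pseudoconvex with holomorphic reduction $G/H\to G/J$. Then $G/J$
is Stein and $\Hol(J/H)=\C$. With $M$ and $L$ as in
Proposition~\ref{Prop:kernel}, we have $J=\hull{M,H}$ and
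$\lie{j}=\lie{l}+i\lie{l}$.
\end{thm}

\begin{proof}
Put $I:=\hull{L}=\hull{M,H}$. By Theorem~\ref{Thm:min} and Grauert's theorem,
$\lie{i}=\lie{l}+i\lie{l}$ and $G/I$ is Stein. Hence $J\subset I$. By
Lemma~\ref{Lem:Liouville}, $\Hol(I/H)=\C$. Hence $I\subset J$.
\end{proof}

This proves the first assertion of the Main Theorem. The other two concern only
the fiber, for which we record a normal form.

\begin{rem}\label{Rem:fiber}
The connected manifold $J/H$ equals $J^0/(H\cap J^0)$. The algebra
$\lie{m}=\lie{l}\cap i\lie{l}$ is an ideal of $\lie{l}$, hence of
$\lie{j}=\lie{l}+i\lie{l}$. Since $J^0$ is open and closed in $J$, the group
$L\cap J^0$ is the closure of $M(H\cap J^0)$. After replacing $G$, $H$ and $L$ by
their intersections with $J^0$, the fiber is therefore a space $G/H$ with $G$
connected and with the following property.
\begin{itemize}
\item[$(*)$] There is a connected normal complex Lie subgroup $M\supset H^0$ of
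$G$ such that, for $L=\cl(MH)$, the space $L/H$ is compact and
$\lie{l}+i\lie{l}=\lie{g}$.
\end{itemize}
Property $(*)$ implies $G=\hull{M,H}$, and so $\Hol(G/H)=\C$ by
Lemma~\ref{Lem:Liouville}.
\end{rem}

\section{The fiber for reductive groups}

A connected complex reductive group is the complexification of a compact
connected Lie group, and is regarded as a linear algebraic group. The next proof
combines the normalizer fibration, used as in the compact case by Borel and
Remmert~\cite{BR62}, with the standard way of finding a fixed point as the
maximum of a Hamiltonian function.

\begin{prop}\label{Prop:Kaehler}
Let $G$ be connected reductive, and let $X=G/H$ be K\"ahler and satisfy~$(*)$.
Then $G/\ol{H}$ is homogeneous rational, $\ol{H}/H$ is a Cousin group, and
$X\simeq(G/\ol{H})\times(\ol{H}/H)$.
\end{prop}

\begin{proof}
As an ideal of a reductive Lie algebra, $\lie{m}$ is the sum of the semisimple
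ideal $\lie{s}:=[\lie{m},\lie{m}]$ and a central subspace $\lie{a}$ of $\lie{g}$.
Let $S$ and $A$ be the corresponding connected subgroups, and let $C$ be the
centralizer of $S$ in $G$. Then $M=SA$ and $G=SC$, and $Q:=L/H$ is a compact
$S$-stable subset of $X$.

\smallskip
\emph{Step 1. The group $S\cap H$ is parabolic in $S$.} Average the K\"ahler form
over a compact real form $K$ of $S$. Choose $\xi\in\lie{k}$ whose one-parameter
group is dense in a maximal torus of $K$. Since $\lie{k}=[\lie{k},\lie{k}]$ and
the bracket of two symplectic vector fields is Hamiltonian, the induced field
$\xi_X$ is Hamiltonian. Equivalently, $(i\xi)_X$ is the gradient of a function
$\mu$ on $X$. Its flow preserves $Q$, so it vanishes at a point where $\mu|_Q$ is
maximal. This point is fixed by the maximal torus, and so its isotropy algebra
contains a Cartan subalgebra of $\lie{s}$. After conjugation we see that the same
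is true of $\lie{p}:=\lie{h}\cap\lie{s}$. Hence $\lie{p}$ is its own normalizer
in $\lie{s}$.

The normalizer $N$ of $\lie{p}$ in $G$ is an algebraic subgroup containing $H$
and $C$. Thus $N=PC$ and $G/N=S/P$, where $P:=N\cap S$ has Lie algebra $\lie{p}$.
Being $S$-stable, $Q$ maps onto $S/P$, which is therefore compact. So $P$ is
parabolic. In particular it is connected, and it follows that $P=S\cap H$.

\smallskip
\emph{Step 2. The group $C$ is the center of $G$.} The orbit $SH/H\simeq S/P$ is
compact, so $SH$ is a closed subgroup. Its Lie algebra is
$\lie{s}+\lie{h}\subset\lie{m}$. Since $A$ is central, commutators of elements of
$MH=ASH$ lie in $SH$. By continuity so do commutators of elements of $L$. Hence
$[\lie{l},\lie{l}]\subset\lie{m}$, and $(*)$ gives
$[\lie{g},\lie{g}]\subset\lie{m}$. As $[\lie{g},\lie{g}]$ is semisimple, it
equals $\lie{s}$, and the claim follows.

\smallskip
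\emph{Step 3. The splitting.} Let $F$ be either $H$ or $\ol{H}$. Then
$P\subset F\subset N=PC$, so $F=P(C\cap F)$ and $S\cap F=P$. The holomorphic map
\begin{equation*}
S/P\times C/(C\cap F)\to G/F,\qquad\bigl(sP,c(C\cap F)\bigr)\mapsto scF,
\end{equation*}
is therefore bijective, hence biholomorphic. Since $\Hol(X)=\C$, all holomorphic
functions on the group $C/(C\cap F)$ are constant. For $F=\ol{H}$ this group is
affine algebraic and so must be trivial. Thus $\ol{H}=PC$, which gives
$G/\ol{H}=S/P$ and $\ol{H}/H=C/(C\cap H)$. The case $F=H$ now shows that
$\ol{H}/H$ is a Cousin group and that $X$ is the asserted product.
\end{proof}

\begin{proof}[Proof of part~(1) of the Main Theorem]
The theorem of Matsushima~\cite{Mat60} and Onishchik~\cite{On60} states that a
closed complex subgroup $J$ of a connected reductive group $G$ with $G/J$ Stein
is a reductive algebraic subgroup (for algebraicity see also~\cite{BO73}). It
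applies here by Theorem~\ref{Thm:reduction}. So $J^0$ is reductive,
$\ol{H}\subset J$, and $H_1:=H\cap J^0$ has finite index in $H$. Consequently
$\ol{H}=\ol{H_1}H$ and $\ol{H}\cap J^0=\ol{H_1}$, whence
\begin{equation*}
J/H=J^0/H_1,\qquad J/\ol{H}=J^0/\ol{H_1},\qquad\ol{H}/H=\ol{H_1}/H_1.
\end{equation*}
The submanifold $J^0/H_1$ of $X$ is K\"ahler and satisfies $(*)$ by
Remark~\ref{Rem:fiber}. It remains to apply Proposition~\ref{Prop:Kaehler}.
\end{proof}

The treatment of reductive groups in~\cite{GMO13} passes through Theorem~7.1 of
that paper, according to which a pseudoconvex homogeneous manifold of a
semisimple group is holomorphically convex. The following variant of
\cite[Example~7.8]{GMO13} is a counterexample to that statement. It is consistent
with the Main Theorem and is not used in our proof.

\begin{ex}
Let $S:=\mathrm{SL}(2,\C)$, let $T\simeq\C^*$ be its diagonal torus, and let
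$S^1=T\cap\mathrm{SU}(2)$. By~\cite{Mil76} there is a cocompact lattice
$\Gamma\subset S$ with infinite abelianization. It admits a homomorphism
$\Gamma\to S^1$ with dense image. Let $H$ be the graph of this homomorphism, a
discrete subgroup of $G:=S\times S$.

The plurisubharmonic function $(g_1,g_2)\mapsto\operatorname{tr}(g_2^*g_2)$
induces an exhaustion of $G/(S\times\mathrm{SU}(2))$, and
$(S\times\mathrm{SU}(2))/H$ is compact. Hence $X=G/H$ is pseudoconvex.
Lemma~\ref{Lem:Liouville}, applied with $A=S\times\{e\}$, shows that all
holomorphic functions on the closed submanifold $(S\times T)/H$ are constant.
This submanifold maps onto $T/S^1$ and so is not compact. Therefore $X$ is not
holomorphically convex.
\end{ex}

\section{The fiber for solvable groups}

By Remark~\ref{Rem:fiber}, part~(2) of the Main Theorem is a special case of the
following proposition. Its hypotheses pass to the base of any homogeneous
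fibration, so no exhaustion has to be pushed down during the induction. The use
of centralizers in Step~2 goes back to Barth and Otte~\cite{BO69};
compare~\cite[Proposition~8.4]{GMO13}.

\begin{prop}\label{Prop:solvable}
Let $G$ be connected solvable, and let $M$ be a connected normal complex Lie
subgroup such that $MH/H$ is relatively compact in $X=G/H$ and $G=\hull{M,H}$.
Then $X$ is a Cousin group tower.
\end{prop}

\begin{proof}
We use induction on $\dim X$ and may assume $\dim X>0$. It suffices to find a
closed complex subgroup $I\supset H$ such that $I/H$ is a Cousin group of
positive dimension, since $G/I$ then satisfies the hypotheses with the same $M$.
Note that $\Hol(X)=\C$ by Lemma~\ref{Lem:Liouville}.

\smallskip
\emph{Step 1. Reduction to discrete isotropy.} Let $d=\dim H$, let $v$ span the
line $\bigwedge^d\lie{h}\subset\bigwedge^d\lie{g}$, and let $W$ be the linear
span of $G\cdot v$. By Lie's theorem $G$ has an eigenvector $\ell\neq0$ in $W^*$,
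and $\ell$ has no zero on $G\cdot v$. The holomorphic map $X\to W$,
$gH\mapsto gv/\ell(gv)$, is constant, so $H^0$ is normal in $G$. Dividing by
$H^0$, we may assume that $H$ is discrete. Then $\lie{m}\neq0$, because
$\hull{M,H}=G\neq H$.

By Lie's theorem again, there are $\xi\in\lie{m}\setminus\{0\}$ and a character
$\chi$ of $G$ with $\Ad(g)\xi=\chi(g)\xi$ for all $g\in G$. Put
\begin{equation*}
A:=\exp(\C\xi),\qquad I:=\hull{A,H},\qquad\Lambda:=H\cap\ker\chi,\qquad
\Delta:=H\cap I^0.
\end{equation*}
By Lemma~\ref{Lem:Liouville}, $I/H=I^0/\Delta$ is a manifold of positive
dimension on which all holomorphic functions are constant.

\smallskip
\emph{Step 2. The group $I^0$ centralizes $\Lambda$.} Let $C$ be the identity
component of the centralizer of $\Lambda$ in $G$. It contains $A$, and it is
normalized by $H$ because $\Lambda$ is normal in $H$. For dimension reasons $C$
is also the identity component of the centralizer of finitely many elements
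$\lambda_1,\dotsc,\lambda_n\in\Lambda$. Let $g=ch\in CH$ be close to $e$. Then
$g^{-1}\lambda_jg=h^{-1}\lambda_jh$ is an element of the discrete group $H$ close
to $\lambda_j$, hence equal to $\lambda_j$. So $g$ centralizes all $\lambda_j$
and, being close to $e$, lies in $C$. Thus the group $CH$ coincides with $C$ near
$e$, and is a closed complex subgroup with identity component $C$. It follows
that $I\subset CH$ and $I^0\subset C$.

\smallskip
\emph{Step 3. The group $I^0$ is abelian.} Here $\Ad$ and $\ad$ denote the
adjoint representations on $\lie{i}$. Commutators of elements of $\Delta$ lie in
$\Lambda$, so $\Ad(\Delta)$ is commutative by Step~2. For $\delta\in\Delta$ the
holomorphic map $g\mapsto\Ad(g\delta g^{-1})$ is therefore defined on
$I^0/\Delta$, and hence is constant. So $\Ad(\delta)$ commutes with $\ad(\xi)$,
that is,
\begin{equation*}
\ad(\xi)=\Ad(\delta)\ad(\xi)\Ad(\delta)^{-1}=\chi(\delta)\ad(\xi).
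\end{equation*}
If $\ad(\xi)\neq0$, this gives $\chi(\delta)=1$. If $\ad(\xi)=0$, then $I^0$
fixes $\xi$, and again $\chi(\delta)=1$. Thus $\Delta\subset\Lambda$, and
$\Delta$ is central in $I^0$ by Step~2. Now $\Ad$ itself is a holomorphic map on
$I^0/\Delta$ and must be constant. Hence $I^0$ is abelian, and $I/H=I^0/\Delta$
is a Cousin group.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
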